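\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title[Sharp Markov--Bernstein constants for the Jacobi weight]
{A short proof of the asymptotics\\ of sharp Markov--Bernstein constants\\ for the Jacobi weight}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M_n$ be the best constant in the inequality $\|Q'\|\leqslant M_n\|Q\|$ for polynomials of degree at most $n$, in the $L^2$ norm with the Jacobi weight $(1-x)^\alpha(1+x)^\beta$. Aptekarev, Draux, Kalyagin and Tulyakov found the limit of $M_n/n^2$ for $|\alpha-\beta|<4$, and Totik removed this restriction. We give a short elementary proof, valid for all $\alpha,\beta>-1$, that $M_n=n^2/(2j_\nu)+O(n)$. Here $j_\nu$ is the first positive zero of the Bessel function $J_\nu$ and $2\nu=\min(\alpha,\beta)-1$. For $\alpha\leqslant\beta$, the Gram matrix of the derivatives of the Jacobi polynomials has nonnegative entries, so one test vector gives both the upper and the lower bound.
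\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

For a weight $w$ on an interval, the sharp constant of the Markov--Bernstein inequality in $L^2(w)$ is
\begin{equation}\label{Mn}
M_n:=\sup_{\deg Q\leqslant n,\; Q\neq0}\frac{\|Q'\|}{\|Q\|}\,,\qquad
\|Q\|^2:=\int|Q|^2\,w\,dx .
\end{equation}
Its prototype is the constant $n^2$ of A.~A.~Markov for the uniform norm on $[-1,1]$. In $L^2$ there are closed formulas for the weights $e^{-x^2}$ on $\mathbb R$ and $e^{-x}$ on $(0,\infty)$, due to Schmidt \cite{Sch} and Tur\'an \cite{Tur} respectively. For the Jacobi weight
\begin{equation}\label{JacW}
w(x):=(1-x)^\alpha(1+x)^\beta,\qquad x\in(-1,1),\quad \alpha,\beta>-1,
\end{equation}
the growth of $M_n$ was determined in several stages. Below, $j_\nu$ is the first positive zero of the Bessel function $J_\nu$, and $\nu^*:=(\min\{\alpha,\beta\}-1)/2$.
\begin{itemize}
\item[\textbf{1.}] For $\alpha=\beta=0$, Schmidt \cite{Sch} obtained $M_n=(n+3/2)^2/\pi+O(1)$.
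\item[\textbf{2.}] For $\alpha=\beta$, the relation $M_n/n^2\to1/(2j_{\nu^*})$ was stated in \cite{ADK}. B\"ottcher and D\"orfler \cite{BD} proved it by passing to a Volterra operator.
\item[\textbf{3.}] For $|\alpha-\beta|<4$, the same relation is the main theorem of Aptekarev, Draux, Kalyagin and Tulyakov \cite{ADKT}. They match solutions of a five-term recurrence with solutions of a limiting differential system. The restriction comes from the estimate which justifies the matching.
\item[\textbf{4.}] Totik \cite{Tot} removed the restriction, within a theorem on generalized Jacobi weights on several intervals. We quote his result from the surveys \cite{KNT} and \cite{Mil}.
\end{itemize}
The aim of this paper is a short and direct proof of the following statement.

\begin{theorem}\label{T1}
For all $\alpha,\beta>-1$, the sharp constant \eqref{Mn} for the weight \eqref{JacW} satisfies
\begin{equation}\label{main}
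M_n=\frac{n^2}{2j_{\nu^*}}\left(1+O\Bigl(\frac1n\Bigr)\right),\qquad n\to\infty .
\end{equation}
\end{theorem}

\noindent
The leading term is thus known, and our contribution is the proof. It also gives the remainder $O(1/n)$ in place of the $o(1)$ of \cite{ADKT} and \cite{Tot}. By Schmidt's formula, this order cannot be improved in general.

The argument has four steps.
\begin{itemize}
\item[\textbf{1)}] $M_n^2$ is the largest eigenvalue of a Gram matrix. Its entries are explicit sums of two terms, one for each endpoint.
\item[\textbf{2)}] If $\alpha\leqslant\beta$, the term from $x=1$ is positive and dominates the term from $x=-1$, whose sign alternates. So the matrix is nonnegative, and any positive vector gives two-sided bounds for $M_n^2$.
\item[\textbf{3)}] The first term leads to an integral equation which has a positive Bessel function as a solution.
\item[\textbf{4)}] We take the values of this solution as the test vector. The first term gives a Riemann sum, and the second gives an alternating sum of lower order.
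\end{itemize}
We use only textbook formulas for Jacobi polynomials, Bessel functions and the Gamma function. The proof needs no asymptotic theory of recurrences, no convergence of operators, no localization of polynomials and no prior knowledge of the case $\alpha=\beta$.

Several ingredients come from earlier work. For $\alpha=\beta$, the Gram matrix splits by parity into two positive blocks. These were computed by Aleksov, Nikolov and Shadrin \cite{ANS}, who also used their nonnegative eigenvectors, and Nikolov and Shadrin \cite{NS} bounded $M_n$ by their row sums. The idea of comparing the matrix with an integral operator is used in \cite{BD}. The bounds in step~2 are those of Collatz and Wielandt \cite{Col}, \cite{Wie}. The splitting of the weight and the integration by parts in Section~\ref{sub:entries} also occur in \cite[Section~2]{FS}. A related two-term structure of Jacobi differentiation matrices is studied in \cite{Ise}, and nonnegative expansions of Jacobi polynomials are studied in \cite{AG}. What we add is the use of nonnegativity for $\alpha\ne\beta$ with a test vector that makes both bounds asymptotically exact.

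Section~\ref{sec:2} contains steps 1--3, and Section~\ref{sec:3} contains step~4. The reflection $x\mapsto-x$ interchanges $\alpha$ and $\beta$ and preserves $M_n$, so we assume throughout that
\[
-1<\alpha\leqslant\beta .
\]
The constants in all $O$-terms depend only on $\alpha$ and $\beta$.

\section{A nonnegative matrix for $M_n$ and its integral approximation}\label{sec:2}

\subsection{The Gram matrix of the derivatives}\label{sub:gram}
Put $\sigma:=\alpha+\beta+1>-1$, $W:=(1-x^2)\,w$ and, for $k\geqslant1$,
\[
\lambda_k:=k(k+\sigma),\qquad d_k:=\tfrac14\,k(k+\sigma)(2k+\sigma).
\]
Let $p_k=h_k^{-1/2}P_k^{(\alpha,\beta)}$ be the orthonormal Jacobi polynomials. We need the following formulas for $k\geqslant1$, see \cite[Chapter~IV]{Sze}:
\begin{gather}
(Wp_k')'=-\lambda_k\,w\,p_k,\qquad
P_k^{(\alpha,\beta)}(-x)=(-1)^kP_k^{(\beta,\alpha)}(x),\label{J1}\\
h_k=\frac{2^\sigma\,\Gamma(k+\alpha+1)\Gamma(k+\beta+1)}{(2k+\sigma)\,k!\,\Gamma(k+\sigma)}\,,\qquad
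\bigl(P_k^{(\alpha,\beta)}\bigr)'(1)=\frac{(k+\sigma)\,\Gamma(k+\alpha+1)}{2\,\Gamma(\alpha+2)\,\Gamma(k)}\,.\label{J2}
\end{gather}
Integrals in $x$ are taken over $(-1,1)$. By \eqref{J1} and integration by parts, $\int p_m'R'\,W\,dx=\lambda_m\int p_mR\,w\,dx$ for every polynomial $R$. Hence
\begin{equation}\label{orth}
\int (p_m')^2\,W\,dx=\lambda_m,\qquad\quad \int p_m'\,r\,W\,dx=0\quad\text{if }\deg r\leqslant m-2 .
\end{equation}
Expanding $Q$ in the basis $\{p_k\}$ and using $p_0'=0$, we see that $M_n^2$ is the largest eigenvalue of the real symmetric matrix
\[
\mathbf G:=(G_{km})_{k,m=1}^n,\qquad G_{km}:=\int p_k'\,p_m'\,w\,dx .
\]

\subsection{Explicit form of the entries}\label{sub:entries}
We split the weight as
\[
w=\frac{W}{2(1-x)}+\frac{W}{2(1+x)}
\]
and denote by $I_{km}$ the contribution of the first summand to $G_{km}$. Let $1\leqslant k\leqslant m$. The polynomial $p_k'-\bigl(p_k'(1)/p_m'(1)\bigr)\,p_m'$ vanishes at $x=1$, so it equals $(1-x)\,r$ with $\deg r\leqslant m-2$. By \eqref{orth},
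\[
I_{km}=\frac{p_k'(1)}{p_m'(1)}\,I_{mm}.
\]
To find $I_{mm}$, put $q:=p_m'$. The function $(1+x)Wq^2$ vanishes at $\pm1$, and
\[
\bigl((1+x)W\bigr)'=(\sigma+2)\,W-2(\alpha+1)\,\frac{W}{1-x}\,.
\]
Also, $(1+x)q'-(m-1)q$ has degree at most $m-2$. Therefore \eqref{orth} gives
\[
0=\int\bigl((1+x)Wq^2\bigr)'dx=(\sigma+2)\lambda_m-4(\alpha+1)I_{mm}+2(m-1)\lambda_m ,
\]
that is, $I_{mm}=d_m/(\alpha+1)$. The second summand of $w$ is treated in the same way after the reflection $x\mapsto-x$. We obtain
\begin{equation}\label{G}
G_{km}=d_m\left(\frac1{\alpha+1}\,\frac{p_k'(1)}{p_m'(1)}
+\frac1{\beta+1}\,\frac{p_k'(-1)}{p_m'(-1)}\right),\qquad k\leqslant m .
\end{equation}

\subsection{Nonnegativity and two-sided bounds for $M_n$}\label{sub:pos}
Introduce the positive sequences
\[
u_k:=\frac{\Gamma(k+\sigma+1)}{\Gamma(k)}\,,\qquad
v_k:=\frac{\Gamma(k+\beta+1)}{\Gamma(k+\alpha+1)}\,.
\]
Both are nondecreasing, because
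\[
\frac{u_{k+1}}{u_k}=\frac{k+\sigma+1}{k}>1,\qquad
\frac{v_{k+1}}{v_k}=\frac{k+\beta+1}{k+\alpha+1}\geqslant1 .
\]
By \eqref{J2} and the symmetry in \eqref{J1},
\begin{equation}\label{ends}
a_k:=p_k'(1)=c_\alpha\sqrt{d_ku_k/v_k}\,,\qquad
p_k'(-1)=(-1)^{k-1}c_\beta\sqrt{d_ku_kv_k}\,,
\end{equation}
where $c_\gamma:=2^{-\sigma/2}/\Gamma(\gamma+2)$.

We pass to the similar matrix $\mathbf H$ with entries $H_{km}:=G_{km}\,a_m/a_k$. For $m\geqslant k$ we substitute \eqref{ends} into \eqref{G}, and for $m\leqslant k$ we use $H_{km}=H_{mk}\,a_m^2/a_k^2$. The result is
\begin{equation}\label{H}
H_{km}=d_m\left(\frac{A_{km}}{\alpha+1}+(-1)^{k+m}\,\frac{B_{km}}{\beta+1}\right),
\end{equation}
where
\begin{equation}\label{AB}
A_{km}:=\begin{cases}\dfrac{u_m\,v_k}{u_k\,v_m}\,,& m\leqslant k,\\[2ex] 1,& m\geqslant k,\end{cases}
\qquad\quad
B_{km}:=\begin{cases}u_m/u_k,& m\leqslant k,\\[1ex] v_k/v_m,& m\geqslant k.\end{cases}
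\end{equation}
Since $v_k$ is nondecreasing, $0<B_{km}\leqslant A_{km}$. Together with $\alpha\leqslant\beta$, this shows that \emph{all entries of $\mathbf H$, and hence of $\mathbf G$, are nonnegative}.

It follows that every vector $\vec\xi\in\mathbb R^n$ with positive coordinates satisfies
\begin{equation}\label{CW}
\min_{1\leqslant k\leqslant n}\frac{(\mathbf H\vec\xi\,)_k}{\xi_k}\;\leqslant\;M_n^2\;\leqslant\;
\max_{1\leqslant k\leqslant n}\frac{(\mathbf H\vec\xi\,)_k}{\xi_k}\,.
\end{equation}
Indeed, the form $\langle\mathbf G\vec e,\vec e\,\rangle$ does not decrease when each $e_k$ is replaced by $|e_k|$. So it attains its maximum on the unit sphere at a vector $\vec e$ with all $e_k\geqslant0$, and $\mathbf G\vec e=M_n^2\,\vec e$. By the symmetry of $\mathbf G$,
\[
\sum_k a_ke_k\,(\mathbf H\vec\xi\,)_k=\sum_{k,m}e_k\,G_{km}\,a_m\xi_m=M_n^2\sum_m a_me_m\,\xi_m .
\]
Thus $M_n^2$ is an average of the ratios in \eqref{CW}, with weights proportional to $a_ke_k\xi_k\geqslant0$.

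\subsection{A positive solution of the limiting integral equation}\label{sub:bessel}
Put
\[
\mu:=\frac{\alpha+1}2=\nu^*+1>0,\qquad j:=j_{\nu^*}=j_{\mu-1}.
\]
As we shall see in \eqref{approx}, the first term of \eqref{H} is approximated by the kernel
\[
K(s,t):=\frac{t^3}{4\mu}\,\min\Bigl\{1,\Bigl(\frac ts\Bigr)^{4\mu}\Bigr\},\qquad 0<s\leqslant1,\quad 0\leqslant t\leqslant1 .
\]
Define
\[
f(t):=F(jt^2),\qquad F(z):=z^{-\mu}J_\mu(z).
\]
The function $F$ is entire, and $F(0)>0$. We use the standard relations \cite[\S3.2]{Wat}
\[
(z^\kappa J_\kappa)'=z^\kappa J_{\kappa-1},\qquad
(z^{-\kappa}J_\kappa)'=-z^{-\kappa}J_{\kappa+1},\qquad
J_{\kappa-1}+J_{\kappa+1}=\frac{2\kappa}z\,J_\kappa .
\]
Since $\mu-1>-1$, we have $J_{\mu-1}>0$ on $(0,j)$. By the first relation, $z^\mu J_\mu(z)$ increases strictly on $[0,j]$ from the value $0$. Hence \emph{$f$ is smooth and strictly positive on the closed interval $[0,1]$}.

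Now put $z=jt^2$ and $y=js^2$, so that $t^3\,dt=z\,dz/(2j^2)$. Using the three relations and $J_{\mu-1}(j)=0$, we get
\begin{align*}
8\mu j^2\int_0^1K(s,t)f(t)\,dt
&=y^{-2\mu}\int_0^yz^{\mu+1}J_\mu(z)\,dz+\int_y^jz^{1-\mu}J_\mu(z)\,dz\\
&=y^{1-\mu}\bigl(J_{\mu+1}(y)+J_{\mu-1}(y)\bigr)=2\mu\,F(y).
\end{align*}
In other words,
\begin{equation}\label{IE}
\int_0^1K(s,t)f(t)\,dt=\frac{f(s)}{4j^2}\,,\qquad 0<s\leqslant1 .
\end{equation}

\section{Comparison of the matrix and integral problems}\label{sec:3}

\subsection{Statement of the estimate}
It remains to check that the values of $f$ form an approximate eigenvector of $\mathbf H$.

\begin{theorem}\label{T2}
Uniformly for $1\leqslant k\leqslant n$,
\begin{equation}\label{est}
\sum_{m=1}^nH_{km}\,f\Bigl(\frac mn\Bigr)=\frac{n^4}{4j^2}\,f\Bigl(\frac kn\Bigr)+O(n^3).
\end{equation}
\end{theorem}

Theorem~\ref{T1} follows at once. Take $\xi_k:=f(k/n)$ in \eqref{CW}. Since $\min_{[0,1]}f>0$, both bounds in \eqref{CW} equal $n^4/(4j^2)+O(n^3)$, and taking square roots gives \eqref{main}.

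\subsection{Proof of Theorem~\ref{T2}}
We estimate separately the contributions of the two terms of \eqref{H}.

\smallskip
1) \emph{The Riemann sum.} We have $d_m=\frac12m^3(1+O(1/m))$. The formula $\Gamma(m+a)/\Gamma(m+b)=m^{a-b}(1+O(1/m))$ gives
\[
\frac{u_m}{v_m}=m^{4\mu}\bigl(1+O(1/m)\bigr),\qquad
\frac{v_k}{u_k}=k^{-4\mu}\bigl(1+O(1/k)\bigr).
\]
So $A_{km}=(m/k)^{4\mu}(1+O(1/m))$ for $m\leqslant k$, while $A_{km}=1$ for $m\geqslant k$. As $\alpha+1=2\mu$, for all $1\leqslant k,m\leqslant n$ we obtain
\begin{equation}\label{approx}
\frac{d_mA_{km}}{\alpha+1}
=\frac{m^3}{4\mu}\min\Bigl\{1,\Bigl(\frac mk\Bigr)^{4\mu}\Bigr\}+O(m^2)
=n^3K\Bigl(\frac kn,\frac mn\Bigr)+O(n^2).
\end{equation}
The kernel is continuous in $t$, with $0\leqslant K\leqslant1/(4\mu)$ and $0\leqslant\partial_tK\leqslant(3+4\mu)/(4\mu)$ for $t\neq s$. Hence $t\mapsto K(s,t)f(t)$ is Lipschitz on $[0,1]$ with a constant independent of $s$. Its Riemann sum with step $1/n$ therefore differs from its integral by $O(1/n)$. By \eqref{approx} and \eqref{IE},
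\begin{equation}\label{S1}
\sum_{m=1}^n\frac{d_mA_{km}}{\alpha+1}\,f\Bigl(\frac mn\Bigr)
=\frac{n^4}{4j^2}\,f\Bigl(\frac kn\Bigr)+O(n^3).
\end{equation}

2) \emph{The alternating sum.} For a sequence $g=(g_m)_{m=1}^n$ put
\[
V(g):=\max_m|g_m|+\sum_{m=1}^{n-1}|g_{m+1}-g_m| .
\]
Grouping the terms in consecutive pairs shows that $\bigl|\sum_m(-1)^mg_m\bigr|\leqslant V(g)$. The product rule for differences gives $V(g\tilde g)\leqslant V(g)V(\tilde g)$ for termwise products. We apply this to three sequences in $m$, with $k$ fixed.
\begin{itemize}
\item The sequence $d_m$ is positive and increasing, so $V\leqslant2d_n$.
\item By \eqref{AB}, the sequence $B_{km}$ lies in $(0,1]$, is nondecreasing for $m\leqslant k$ and is nonincreasing for $m\geqslant k$. So $V\leqslant3$.
\item For the sequence $f(m/n)$ we have $V\leqslant\max_{[0,1]}|f|+\max_{[0,1]}|f'|$.
\end{itemize}
Consequently, uniformly in $k$,
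\begin{equation}\label{S2}
\sum_{m=1}^n(-1)^{k+m}\,\frac{d_mB_{km}}{\beta+1}\,f\Bigl(\frac mn\Bigr)=O(d_n)=O(n^3).
\end{equation}
Adding \eqref{S1} and \eqref{S2} gives \eqref{est}. This completes the proof of Theorem~\ref{T2}, and with it that of Theorem~\ref{T1}. \qed

\end{document}
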